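\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\gal}[1]{\Gamma_{#1}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
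\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Tate's lifting theorem and Hodge symmetry over arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a number field. We give a necessary and sufficient condition for a geometric $\ell$-adic representation of $\mathrm{Gal}(\overline F/F)$ to lift geometrically through a central torus quotient, with uniform control of ramification. We then determine the fields over which Hodge symmetry guarantees a lift. Over these fields every motivic representation lifts, unconditionally. They include many fields of mixed signature. They exclude some totally imaginary fields, over which Patrikis's lifting theorem and his motivic lifting conjecture fail as stated. Finally, we show that the symmetry hypothesis cannot be dropped once ``de Rham'' is weakened to ``Hodge--Tate'' at a single place, unless $F$ is $\Q$ or imaginary quadratic.
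\end{abstract}

\maketitle

\section{Introduction}

Write $\gal F$ for the absolute Galois group of a number field $F$. Let $\pi\colon H'\to H$ be a surjection of linear algebraic groups over $\Qlb$ whose kernel $Z$ is a central torus. Tate's theorem $H^2(\gal F,\Q/\Z)=0$ implies that every continuous $\rho\colon\gal F\to H(\Qlb)$ lifts to $H'(\Qlb)$. We call $\rho$ \emph{Hodge--Tate} if it is unramified almost everywhere and Hodge--Tate at all places above $\ell$. We call it \emph{geometric} if it is moreover de Rham at those places. Conrad \cite[Remark 1.6]{Con} asked when a geometric $\rho$ has a geometric lift.

The best general answer has been that of Patrikis \cite[Theorem 3.2.10]{Pat}. It asserts that a geometric lift exists if $F$ is totally imaginary and the Hodge--Tate weights of $\rho$ have the symmetries predicted by the Fontaine--Mazur and Tate conjectures. For totally real $F$ there is a parity obstruction (\cite[Corollary 3.2.8]{Pat}, \cite[Proposition 5.5]{Pat15}). In this paper we find the exact range of fields for which the theorem holds, replace its hypothesis by a necessary and sufficient one, and measure how far that condition is from being automatic.

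Fix $\Qb\subset\Qlb$ and put $\Sigma_F=\Hom(F,\Qb)$. Let $F_{cm}$ be the largest subfield of $F$ that is CM or totally real.

\begin{defn}
A function $\theta$ from $\Sigma_F$ to an abelian group is \emph{symmetric} if $\theta(\tau)+\theta(c\tau)$ is independent both of $\tau\in\Sigma_F$ and of the complex conjugation $c\in\gal\Q$.
\end{defn}

Suppose first that $\rho\colon\gal F\to\PGL_m(\Qlb)$ is Hodge--Tate. Its $\tau$-labeled Hodge--Tate cocharacter is given by integers $(k_1,\dots,k_m)$, up to order and simultaneous translation. We set
\[
\theta_\rho(\tau)=-\frac{k_1+\dots+k_m}{m}\in\Q/\Z .
\]
For general $\pi$, choose a basis $\chi_1,\dots,\chi_s$ of $X^\bullet(Z)$, and non-zero representations $V_i$ of $H'$ on which $Z$ acts by $\chi_i$. (They can be found in the coordinate ring of $H'$.) Composing $\rho$ with the maps $H\to\PGL(V_i)$ gives a function
\[
\theta_\rho=(\theta_1,\dots,\theta_s)\colon\Sigma_F\longrightarrow(\Q/\Z)^s .
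\]
This is a version of the invariant in \cite[Definition 3.2.3]{Pat}.

We say that $\rho$ is \emph{good} at a finite place $v$ if it is unramified ($v\nmid\ell$) or crystalline ($v\mid\ell$). At $v\nmid\ell$, \emph{semistable} means that inertia acts by unipotent elements.

\begin{thm}\label{criterion}
Let $F$ be any number field, and let $\rho\colon\gal F\to H(\Qlb)$ be Hodge--Tate.
\begin{enumerate}
\item If $F_{cm}$ is imaginary, then $\rho$ has a Hodge--Tate lift if and only if $\theta_\rho$ is symmetric. If $F_{cm}$ is totally real, then it has one if and only if $\theta_\rho$ is constant.
\item The following are equivalent: $\theta_\rho$ is symmetric; $\rho$ has a Hodge--Tate lift over some finite extension of $F$; $\rho$ has a Hodge--Tate lift over $F(\sqrt{-1})$.
\item If $\rho$ is geometric, then so is every Hodge--Tate lift.
\item Let $S$ be a finite set of finite places, and let $m$ be a common multiple of the integers $\dim V_i$. There is a finite set of places $P$, depending only on $F$, $S$ and $m$, with the following property. If $\rho$ is semistable outside $S$ and has a Hodge--Tate lift, then it has one that is semistable at every $v\notin S\cup P$, and good at every such $v$ where $\rho$ is good. One can take $P$ disjoint from any given finite set.
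\end{enumerate}
\end{thm}

The set $P$ does not depend on $\ell$, on the weights of $\rho$, or on the places of semistable reduction. Uniform results for systems of representations with common good reduction properties are due to Wintenberger \cite{Win} (for isogenies) and Patrikis \cite{Pat17}.

\begin{defn}\label{HS}
A geometric $\rho$ is \emph{Hodge symmetric} if there are a finite extension $F'/F$ and an algebraic subgroup $G\subset H$ containing $\rho(\gal{F'})$ with the following property. For each irreducible representation $r$ of $G$ there is an integer $w(r)$ such that
\[
\HT_{c\tau}(r\circ\rho|_{\gal{F'}})=w(r)-\HT_\tau(r\circ\rho|_{\gal{F'}})
\]
for all $\tau\in\Sigma_{F'}$ and all complex conjugations $c$.
\end{defn}

When $G$ is the identity component of the algebraic monodromy group, this is \cite[Hypothesis 3.2.4]{Pat}. We call $\rho$ \emph{motivic} if it is the $\ell$-adic realization of a homomorphism $\mc G_F\otimes\Qlb\to H$, where $\mc G_F$ is Andr\'e's motivic Galois group.

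\begin{thm}\label{range}
For a number field $F$ and a prime $\ell$, the following are equivalent.
\begin{enumerate}
\item $F_{cm}$ is imaginary or equal to $\Q$.
\item For every $\pi$, every Hodge symmetric $\rho\colon\gal F\to H(\Qlb)$ has a geometric lift.
\item For every $\pi$, every motivic $\rho\colon\gal F\to H(\Qlb)$ has a geometric lift.
\end{enumerate}
For arbitrary $F$, the lifts in (2) and (3) exist over $F(\sqrt{-1})$.
\end{thm}

The theorem covers new fields, such as every field of odd prime degree that is not totally real. It also removes from \cite[Corollary 4.1.27]{Pat} the unproved assumption that a motivic Galois group over $\overline F$ is connected.

On the other hand, some totally imaginary fields do not satisfy (1). Over them, Theorem 3.2.10 of \cite{Pat} is false as stated. So is the motivic lifting conjecture (\cite[Conjecture 4.3.1]{Pat}, \cite[Conjecture 1.1]{Pat16b}). See Example \ref{octic}. The defect lies only in the range of fields: the argument of \cite{Pat} applies when $F_{cm}$ is imaginary.

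One would like to know that $\theta_\rho$ is always symmetric. Our last theorem shows that if the de Rham condition is relaxed at just one place, then $\theta_\rho$ obeys no constraint at all.

\begin{thm}\label{free}
Let $F$ be any number field, and let $n\ge\max(2,[F:\Q])$. There is a positive-density set of primes $\ell$, split completely in $F$, with the following property. For every place $v_0\mid\ell$ and every function $\theta\colon\Sigma_F\to\frac1n\Z/\Z$, there is an absolutely irreducible Hodge--Tate representation $\rho\colon\gal F\to\PGL_n(\Zl)$ that is de Rham at all places $v\ne v_0$ above $\ell$ and has $\theta_\rho=\theta$.
\end{thm}

This settles the Hodge--Tate form of Conrad's question.

\begin{cor}\label{HTfields}
Let $F$ be a number field. If $F$ is $\Q$ or imaginary quadratic, then for all $\ell$ and $\pi$, every Hodge--Tate $\rho$ has a Hodge--Tate lift. For every other $F$ there is a Hodge--Tate projective representation, de Rham at all but at most one place above $\ell$, that has no Hodge--Tate lift over any finite extension of $F$.
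\end{cor}

We do \emph{not} prove that $\theta_\rho$ is symmetric for every geometric $\rho$. By Theorem \ref{criterion}, that statement is all that remains of Conrad's question.

\subsection*{Sources of the methods}
The reduction of the lifting problem to the existence of characters with prescribed fractional weights is Patrikis's \cite[\S3.2]{Pat}. The proof of Theorem \ref{free} uses Ramakrishna's method (\cite{Ram}, \cite{Tay}). We use the principal $\mathrm{SL}_2$ and the auxiliary primes of \cite{Pat16a}, and choose these primes modulo a high power of $\ell$ as in \cite{KLR}. Finitely ramified lifts over general number fields, without control of the weights, are constructed in \cite{FKP}. Non-parallel $\ell$-adic weights are studied in \cite{CM}.

The additional step here is to prescribe the Sen weights exactly. We impose only the linearization of this condition modulo $\ell$, and then solve the analytic equations on a smooth global deformation space.

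\subsection*{Notation}
We write $\gal v\supset I_v$ for decomposition and inertia groups, $\mc O_v$ for the local ring of integers, and $q_v$ for the order of its residue field. The cyclotomic character is $\eps$, normalized to have weight $1$. The \emph{weights} of a representation at $\tau$ are the eigenvalues of its $\tau$-labeled Sen operator \cite[\S2.2]{Pat}. These operators are compatible with tensor operations and with finite extension of $F$. A representation is Hodge--Tate above $\ell$ exactly when they are all semisimple with integer eigenvalues. We cite \cite{Pat} by chapter, section and item.

\section{Foundations \& examples}

\subsection{Review of known results}\label{review}
We use the following facts.

\begin{enumerate}
\item[(A)] Every continuous $\rho\colon\gal F\to H(\Qlb)$ has a continuous lift to $H'(\Qlb)$. If $\rho$ is unramified almost everywhere, so is each lift (\cite[Proposition 5.3, Lemma 5.2]{Con}).

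\item[(B)] Let $v\mid\ell$. If $\rho|_{\gal v}$ is de Rham, semistable or crystalline, and has a Hodge--Tate lift, then it has a lift with the same property (Wintenberger, Conrad; see \cite[Corollary 6.7]{Con}).

\item[(C)] Let $v\mid\ell$, and let $\xi$ be a character of $\gal v$ with integer weights. Then $\xi$ is de Rham. Its restriction to $\mc O_v^\times$ is the product of an algebraic character and a finite-order character, which we call the \emph{finite part} of $\xi$. The finite part is trivial if and only if $\xi$ is crystalline, if and only if $\xi$ is semistable (\cite[Chapter III]{Se68}, \cite[Appendix B]{Con}). For $v\nmid\ell$, the finite part of a character is simply its restriction to $\mc O_v^\times$.

\item[(D)] Every continuous character of $\gal F$ is unramified almost everywhere. The weights of the geometric characters are exactly the symmetric functions $\Sigma_F\to\Z$ (\cite{Weil}, \cite[Chapters II--III]{Se68}).

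\item[(E)] For each $m\ge1$, every continuous character of $\gal F$ is the product of an $m$th power and a finite-order character (\cite[Lemma 3.1]{Con}).
\end{enumerate}

\subsection{$\GL_1$}

\begin{lemma}\label{char}
A function $a\colon\Sigma_F\to\Q$ gives the weights of a continuous character of $\gal F$ if and only if it is symmetric.
\end{lemma}

\begin{proof}
Choose $m\ge1$ with $ma$ integral. If $\psi$ has weights $a$, then $\psi^m$ is geometric by (C), so $ma$ is symmetric by (D). Conversely, if $a$ is symmetric, apply (E) to a geometric character of weights $ma$.
\end{proof}

\begin{lemma}\label{modZ}
Let $\theta\colon\Sigma_F\to\Q/\Z$.
\begin{enumerate}
\item Every symmetric function on $\Sigma_F$ factors through $\Sigma_{F_{cm}}$.
\item If $F_{cm}$ is imaginary, then $\theta$ lifts to a symmetric function $\Sigma_F\to\Q$ if and only if it is symmetric.
\item If $F_{cm}$ is totally real, then $\theta$ lifts to a symmetric function $\Sigma_F\to\Q$ if and only if it is constant.
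\end{enumerate}
\end{lemma}

\begin{proof}
A symmetric function is invariant under all products $cc'$ of two complex conjugations. These products topologically generate a normal subgroup of $\gal\Q$ whose fixed field is the union of all CM fields. The orbits of that subgroup on $\Sigma_F$ are therefore the fibers of $\Sigma_F\to\Sigma_{F_{cm}}$. This proves (1), so we may assume $F=F_{cm}$. All complex conjugations now induce the same involution $c$ of $\Sigma_F$.

In case (2), $c$ has no fixed point. If $\theta$ is symmetric, lift the constant $\theta(\tau)+\theta(c\tau)$ to some $w\in\Q$. For one $\tau$ in each $c$-orbit, choose any lift $a(\tau)$ of $\theta(\tau)$ and set $a(c\tau)=w-a(\tau)$. The converse is clear.

In case (3), $c$ is the identity. A $\Q$-valued function $a$ is then symmetric exactly when $2a$, and hence $a$, is constant.
\end{proof}

\begin{rmk}
The congruence form of \cite[Corollary 2.3.16]{Pat} applies the construction in case (2) to every totally imaginary $F$. But $F$ can be totally imaginary while $c$ acts trivially on $\Sigma_{F_{cm}}$. This accounts for the discrepancy between Theorem \ref{range} and \cite[Theorem 3.2.10]{Pat}.
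\end{rmk}

\subsection{Mixed parity}
Over totally real fields, the next example is essentially \cite[Example 6.8]{Con}. The point here is that it survives every extension that does not change $F_{cm}$.

\begin{prop}\label{counter}
Suppose that $K=F_{cm}$ is totally real and different from $\Q$. Then for every $\ell$ there is a motivic, Hodge symmetric $\rho\colon\gal F\to\PGL_2(\Qlb)$ with no Hodge--Tate lift to $\GL_2(\Qlb)$.
\end{prop}

\begin{proof}
Choose $k\colon\Sigma_K\to\Z_{>0}$ taking both even and odd values, and let $L=K(\sqrt{-1})$. By Lemma \ref{char}, there is a character $\psi$ of $\gal L$ with weights $k(\tau)/2$ and $-k(\tau)/2$ at the two embeddings above each $\tau\in\Sigma_K$. Let $\rho$ be the restriction to $\gal F$ of the projectivization of $\Ind_L^K\psi$.

On $\gal{FL}$ we have $\rho=\diag(\psi/\psi',1)$, where $\psi'$ is the conjugate of $\psi$ over $K$. The character $\psi/\psi'$ has integer weights, so it is geometric. Hence $\rho$ is geometric. It is Hodge symmetric by (D), with $G$ the diagonal torus. It is also potentially abelian, so it comes from a representation of the Taniyama group and is motivic (\cite[Proposition IV.D.1]{DMOS}; compare \cite[Remark 4.1.32]{Pat}).

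A Hodge--Tate lift would have integer weights at $\tau\in\Sigma_F$ differing by $k(\tau|_K)$. The weights of its determinant would then take both parities. But by (D) and Lemma \ref{modZ}(1), every geometric character of $\gal F$ has constant weights.
\end{proof}

\begin{eg}\label{octic}
Let $F=\Q(\sqrt2,\gamma)$, where $\gamma^4+\gamma+1=0$. This quartic has no real root, Galois group $S_4$, and discriminant $229$. So $F$ is totally imaginary, its Galois closure has group $S_4\times\Z/2$, and $F$ is the fixed field of $S_3\times1$.

The complex conjugations are the double transpositions in $S_4\times 1$. Their products generate the Klein four-group, which together with $S_3$ generates $S_4$. Hence $F_{cm}=\Q(\sqrt2)$, and Proposition \ref{counter} applies.

The resulting homomorphism from $\mc G_F$ to $\PGL_2$ can be defined over a number field. It lifts to $\GL_2$ over no extension of the coefficients, since the realization of a lift would be geometric.
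\end{eg}

\section{Galois lifting over a general number field}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{criterion}(1)--(3)]
Choose a lift $\tilde\rho$ by (A). All other lifts are twists of $\tilde\rho$ by characters $\psi\colon\gal F\to Z(\Qlb)$, and the components $\chi_i\circ\psi$ can be chosen independently. By (E), we may therefore assume that each $\det(V_i\circ\tilde\rho)$ has finite order.

The representation $\End(V_i)$ factors through $H$, so it is Hodge--Tate. It follows that the Sen operators of $V_i\circ\tilde\rho$ are semisimple, with eigenvalues differing by integers. At each $\tau$ the eigenvalues sum to zero, so they are all congruent to $\theta_i(\tau)$ modulo $\Z$.

The direct sum of the $V_i$ and of a faithful representation of $H$ is a faithful representation of $H'$. Thus $\tilde\rho\psi^{-1}$ is Hodge--Tate if and only if, for each $i$, the weights of $\chi_i\circ\psi$ are rational and congruent to $\theta_i$. Part (1) now follows from Lemmas \ref{char} and \ref{modZ}.

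For a finite extension $F'/F$, the invariant of $\rho|_{\gal{F'}}$ is the pullback of $\theta_\rho$ along the equivariant surjection $\Sigma_{F'}\to\Sigma_F$. It is symmetric if and only if $\theta_\rho$ is. Constant functions are symmetric, and $F(\sqrt{-1})_{cm}$ is imaginary. So (2) follows from (1).

Finally, suppose that $\rho$ is geometric and that $\tilde\rho$ is a Hodge--Tate lift. At each $v\mid\ell$, (B) gives a de Rham lift $\tilde\rho_v$ of $\rho|_{\gal v}$. Write $\tilde\rho|_{\gal v}=\tilde\rho_v\xi_v$, with $\xi_v$ valued in $Z$. Comparing weights on $V_i$ shows that each $\chi_i\circ\xi_v$ has integer weights. By (C), $\xi_v$ is de Rham, and hence so is $\tilde\rho|_{\gal v}$.
\end{proof}

\subsection{Ramification}

\begin{proof}[Proof of Theorem \ref{criterion}(4)]
We first construct $P$. Let
\[
\mc X=\bigoplus_{v\notin S,\ v\nmid\infty}\Hom_{cts}(\mc O_v^\times,\mu_\infty(\Qb)).
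\]
Let $\mc Y\subset\mc X$ be the subgroup of families of finite parts of algebraic Hecke characters. For any $\ell$, these are the same as the families of finite parts of geometric $\ell$-adic characters.

Suppose that $\eta\in\mc X$ has trivial restriction to $\mc O_F^\times$. Extend it trivially at $S$ and at infinity. It then defines a finite-order character of $F^\times F_\infty^\times\prod_v\mc O_v^\times$ that is trivial on $F^\times$. This subgroup is open and of finite index in the ideles, so $\eta$ extends to a finite-order Hecke character. Thus $\eta\in\mc Y$.

It follows that $\mc X/\mc Y$ is a subquotient of $\Hom(\mc O_F^\times,\mu_\infty)$. Since $\mc O_F^\times$ is finitely generated, $(\mc X/\mc Y)[m]$ is finite. Choose representatives of its elements, and let $P$ be the union of their supports.

By Chevalley's theorem \cite{Che}, every finite-index subgroup of $\mc O_F^\times$ contains a congruence subgroup of modulus prime to any given finite set of places. So the representatives can be chosen with support outside such a set.

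Now let $\tilde\rho$ be a Hodge--Tate lift of $\rho$. For each $v\notin S$ we define a finite-order character $\eta_v\colon\mc O_v^\times\to Z(\Qlb)$.
\begin{itemize}
\item If $v\nmid\ell$, the Zariski closure $U$ of $\rho(I_v)$ is unipotent, so $\pi^{-1}(U)$ is canonically $Z\times U$. The $Z$-component of $\tilde\rho|_{I_v}$ is a character invariant under conjugation by $\gal v$. Since $\gal v/I_v$ is procyclic, it factors through $\mc O_v^\times$. Call it $\eta_v$.
\item If $v\mid\ell$, use (B) to choose a semistable lift $\tilde\rho_v$ of $\rho|_{\gal v}$, crystalline if $\rho|_{\gal v}$ is. Write $\tilde\rho|_{\gal v}=\tilde\rho_v\xi_v$, and let $\eta_v$ be the finite part of $\xi_v$.
\end{itemize}
Almost all $\eta_v$ are trivial. If a geometric $Z$-valued character $\psi$ has finite part $\eta_v$ at $v$, then $\tilde\rho\psi^{-1}$ is semistable at $v$, and good there if $\rho$ is.

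The geometric character $\det(V_i\circ\tilde\rho)$ has finite part $(\chi_i\circ\eta_v)^{\dim V_i}$ at each $v\notin S$. Hence the class of $(\chi_i\circ\eta_v)_v$ lies in $(\mc X/\mc Y)[m]$. By the choice of $P$, there is a geometric character $\psi_i$ with finite part $\chi_i\circ\eta_v$ at every $v\notin S\cup P$. Define $\psi$ by $\chi_i\circ\psi=\psi_i$. Then $\tilde\rho\psi^{-1}$ is the required lift.
\end{proof}

\subsection{Hodge symmetry}

\begin{prop}\label{symmetric}
If $\rho$ is Hodge symmetric, then $\theta_\rho$ is symmetric.
\end{prop}

\begin{proof}
By Theorem \ref{criterion}(2), it suffices to find a Hodge--Tate lift over a finite extension. We may therefore replace $F$ by $F'$ and $\pi$ by $\pi^{-1}(G)\to G$. For this new lifting problem we choose the $V_i$ irreducible.

Let $V$ be one of them, of dimension $m$, and let $\theta$ be the corresponding component of $\theta_\rho$. Then
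\[
W=V^{\otimes m}\otimes(\det V)^{-1}
\]
is a representation of $G$. We claim that $w(r)=0$ for every irreducible constituent $r$ of $W$.

The image $J$ of $\pi^{-1}(G)$ in $\GL(V)$ is reductive and contains the scalars $\mathbb G_m$. Let $A$ be the connected center of $J^0$. By Schur's lemma, the only $\pi_0(J)$-invariant cocharacters of $A$ are scalar. Over $\Q$, taking invariants under a finite group is exact and commutes with duality. So $A/\mathbb G_m$ has no non-trivial invariant character.

Consequently every character of $J/\mathbb G_m$ has finite order. This applies to $\det r$. The weights of $r\circ\rho$ therefore sum to zero at each $\tau$, which proves the claim. In particular
\[
\HT_{c\tau}(W\circ\rho)=-\HT_\tau(W\circ\rho).
\]

Choose a lift $\tilde\rho$ for which $\det(V\circ\tilde\rho)$ has finite order. Let $h^+(\tau)$ and $h^-(\tau)$ be the largest and smallest weights of $V\circ\tilde\rho$ at $\tau$. Both are congruent to $\theta(\tau)$ modulo $\Z$. The extreme weights of $W\circ\rho$ are $mh^\pm(\tau)$, so $h^+(c\tau)=-h^-(\tau)$. Thus $\theta(\tau)+\theta(c\tau)=0$.
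\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
A motivic $\rho$ is Hodge symmetric, with $G$ the image of $\mc G_F\otimes\Qlb$. Indeed, an irreducible representation of $G$ defines a pure motive with coefficients in a number field. Its realization is geometric and has the required symmetry, by \cite[Lemma 4.1.25, Corollary 4.1.26]{Pat}. So (2) implies (3). Note that Definition \ref{HS} does not require $G$ to be connected.

Proposition \ref{counter} shows that (3) implies (1).

Finally, let $\rho$ be Hodge symmetric. Then $\theta_\rho$ is symmetric by Proposition \ref{symmetric}. If $F_{cm}=\Q$, it is even constant, by Lemma \ref{modZ}(1). Theorem \ref{criterion} now shows that (1) implies (2), and gives the assertion about $F(\sqrt{-1})$.
\end{proof}

\section{Hodge--Tate representations without Hodge symmetry}

\subsection{Setup}
Put $d=[F:\Q]$, fix $n\ge\max(2,d)$, and let $N=n(n-1)/2$.

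Let $E$ be the elliptic curve $X_0(15)$. It has multiplicative reduction at $3$ and $5$, good reduction elsewhere, and a rational point of order $2$. In particular it has no complex multiplication. By Serre (\cite{Se72}, \cite{Se81}), the map $\gal F\to\GL(T_\ell E)=\GL_2(\Zl)$ is surjective for large $\ell$, and $E$ is ordinary at a set of primes of density one.

Hence the primes $\ell$ satisfying the following conditions have positive density:
\begin{itemize}
\item $\ell>2^{n+1}$, $\ell$ splits completely in $F$, and $E$ is ordinary at $\ell$;
\item $\gal F\to\GL_2(\Zl)$ is surjective;
\item $\ell\nmid v(j_E)\prod_{i=1}^n(q_v^i-1)$ for each place $v\mid15$ of $F$.
\end{itemize}
Fix such an $\ell$ and a place $v_0\mid\ell$. We prove a more precise form of Theorem \ref{free}.

\begin{thm}\label{precise}
There is an integer $\nu$ with the following property. For each $v\mid\ell$, let $b_v\ge0$ be an integer divisible by $\ell^\nu$, and set
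\[
(a_{v,1},\dots,a_{v,n})=\Bigl(b_v-\frac{b_v}n,\,-\frac{b_v}n,\dots,-\frac{b_v}n\Bigr).
\]
Then there is an absolutely irreducible, almost everywhere unramified $r\colon\gal F\to\GL_n(\Zl)$ whose weights at each $v\mid\ell$ are $n-j+a_{v,j}$ for $1\le j\le n$. Its projectivization is Hodge--Tate, and is de Rham at all $v\ne v_0$ above $\ell$.
\end{thm}

We obtain $r$ by deforming $r_0=\Sym^{n-1}T_\ell E$, written in the monomial basis. Let $\bar r$ be the reduction of $r_0$, which is absolutely irreducible. All lifts of $\bar r$, local or global, will have determinant $\det r_0=\eps^N$.

Let $\mf g=\ad^0\bar r$, which is self-dual under the trace form. Since $\ell>2n$,
\[
\mf g=\bigoplus_{i=1}^{n-1}\mf g_i,\qquad \mf g_i\cong\Sym^{2i}(\Fl^2)\otimes{\det}^{-i},
\]
and the summands are irreducible and pairwise non-isomorphic. Define linear forms on $\mf g$ by
\[
\alpha(A)=A_{11}-A_{22},\qquad\beta(A)=A_{21}.
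\]

\begin{lemma}\label{group}
Let $\Delta_M=\GL_2(\Z/\ell^M)$, where $M\ge1$.
\begin{enumerate}
\item The modules $\mf g$ and $\mf g(1)=\mf g\otimes\det$ have no common constituent.
\item $H^1(\Delta_M,\mf g)=H^1(\Delta_M,\mf g(1))=0$.
\item Neither $\alpha$ nor $\beta$ vanishes identically on any $\mf g_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A scalar $z\in\Delta_M$ acts trivially on $\mf g$ and by $z^2$ on $\mf g(1)$. This gives (1) and the vanishing of $H^1(\Delta_M,\mf g(1))$.

Let $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $U$ be the subgroup it generates in $\Delta_1$. On $\mf g_i$ we have
\[
1+u+\dots+u^{\ell-1}=(u-1)^{\ell-1}=0 .
\]
Hence $H^1(U,\mf g_i)=\Hom(U,(\mf g_i)_U)$. This is a line on which $\diag(t,1)$ acts by the non-trivial character $t^{-i-1}$. The Borel subgroup has index prime to $\ell$, so $H^1(\Delta_1,\mf g_i)=0$.

Now let $M\ge2$, and let $\phi$ be a cocycle $\Delta_M\to\mf g_i$. Its restriction to $\ker(\Delta_M\to\Delta_1)$ is an equivariant homomorphism. This factors through the Frattini quotient $\mf{gl}_2(\Fl)=\Fl\oplus\mf g_1$. So it is zero if $i>1$, and a multiple of the projection if $i=1$. Since
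\[
\phi(u^\ell)=(1+u+\dots+u^{\ell-1})\phi(u)=0,
\]
that multiple is zero. Inflation--restriction gives (2).

For (3), let $e$ and $f$ be the images in $\mf g$ of the standard nilpotent elements of $\mf{sl}_2$. They are supported on the superdiagonal and subdiagonal respectively, where all their entries are non-zero. A highest weight vector of $\mf g_i$ is $e^i$.

The element $h=\ad(f)^i(e^i)\in\mf g_i$ is diagonal. The first row of $f$ is zero, so $h_{11}=(-1)^i(e^if^i)_{11}\ne0$. Comparing $(1,1)$-entries in $[e,[f,h]]=i(i+1)h$ gives
\[
e_{12}\,\beta([f,h])=i(i+1)h_{11}\ne0 .
\]
As $\beta([f,h])=f_{21}\alpha(h)$, both forms are non-zero on $\mf g_i$.
\end{proof}

Next we record the structure of $r_0$ at a place $v\mid\ell$, where $F_v=\Ql$. It preserves a full flag whose graded characters, starting with the subrepresentation, are
\[
\omega_j=\eps^{n-j}\lambda^{2j-n-1}\qquad(1\le j\le n).
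\]
Here $\lambda$ is unramified, and modulo $\ell$ it sends Frobenius to $a_\ell(E)$. This integer is even and has absolute value at most $2\sqrt\ell$, so $\bar\lambda^2\ne1$.

Hence, for $i\ne j$, the character $\bar\omega_i/\bar\omega_j=(\bar\eps\bar\lambda^{-2})^{j-i}$ is neither $1$ nor $\bar\eps$. Let $\mf b\subset\mf g$ be the stabilizer of the flag, and let $\mf n$ be its nilradical. By local duality,
\begin{equation}\label{vanish}
H^0(\gal v,\mf n)=H^0(\gal v,\mf g/\mf b)=0,\qquad H^2(\gal v,\mf n)=H^2(\gal v,\mf g)=0 .
\end{equation}
For any place $v$, put $h_v=\dim H^0(\gal v,\mf g)$.

\subsection{The weight map at $v_0$}\label{senmap}
By \eqref{vanish}, the ring representing lifts of $\bar r|_{\gal{v_0}}$ is a power series ring $\Zl[[x_1,\dots,x_g]]$. Choose the coordinates so that $r_0$ is the point $x=0$. The tangent space $\Zl^g$ at this point is the module of cocycles $Z^1(\gal{v_0},\ad^0r_0)$. Its reduction modulo $\ell$ is $Z^1(\gal{v_0},\mf g)$.

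We use Sen's theory in families (\cite{Sen}, \cite{BC}). It attaches to a continuous representation of $\gal{\Ql}$ on a finite free module over a $\Ql$-affinoid algebra $A$ a monic polynomial in $A[T]$. Under any homomorphism from $A$ to a finite $\Ql$-algebra, this polynomial specializes to the characteristic polynomial of the Sen operator.

Apply this to the polydisc $\|x\|\le\ell^{-1}$. At $x=0$ the roots $n-1,\dots,0$ are simple. Near $0$ the roots are therefore of the form $n-j+k_j(x)$, where the $k_j$ are convergent power series over $\Ql$ with $k_j(0)=0$ and $\sum_jk_j=0$. Put $k=(k_2,\dots,k_n)$.

\begin{lemma}
The differential $dk_0\colon\Ql^g\to\Ql^{n-1}$ is surjective.
\end{lemma}

\begin{proof}
Let $\mf n_0\subset\mf b_0\subset\ad^0r_0\otimes\Ql$ be defined by the flag. By \eqref{vanish}, $H^2(\gal{v_0},\mf n_0)=0$.

Take any $(t_j)\in\Ql^n$ with sum zero. The cocycle $(t_j\log\eps)_j$, valued in the trivial module $\mf b_0/\mf n_0$, then lifts to a cocycle valued in $\mf b_0$. The corresponding deformation over $\Ql[\delta]/(\delta^2)$ is triangular, with characters $\omega_j(1+\delta t_j\log\eps)$. Its Sen polynomial is $\prod_j(T-(n-j)-\delta t_j)$. So $dk_0$ sends this cocycle to $(t_2,\dots,t_n)$.
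\end{proof}

Choose a basis of the lattice $dk_0(\Zl^g)$. This lets us write
\[
k(x)=C\bigl(\Lambda(x)+\kappa(x)\bigr).
\]
Here $C\in\GL_{n-1}(\Ql)$, the map $\Lambda\colon\Zl^g\to\Zl^{n-1}$ is linear and surjective, and $\kappa$ has no terms of degree less than $2$. Fix $M\ge1$ so large that $\kappa$ converges on $\ell^M\Zl^g$ and
\begin{equation}\label{lip}
\|\kappa(x)-\kappa(x')\|\le\ell^{-1}\|x-x'\|\qquad(x,x'\in\ell^M\Zl^g).
\end{equation}
Then fix $\nu\ge M$ such that
\begin{equation}\label{nu}
\ell^\nu\Zl^{n-1}\subset C(\ell^M\Zl^{n-1}).
\end{equation}
These choices depend only on $r_0|_{\gal{v_0}}$. In particular they are made before any auxiliary prime is chosen. From now on, fix integers $b_v$ as in Theorem \ref{precise}.

The Sen polynomial is invariant under conjugation, so $\Lambda$ kills coboundaries. Every coboundary valued in $\mf g$ is the reduction of one valued in $\ad^0r_0$. Thus $\Lambda$ induces a surjection
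\[
\bar\Lambda\colon H^1(\gal{v_0},\mf g)\longrightarrow\Fl^{n-1}.
\]
Put $L_{v_0}=\ker\bar\Lambda$. By the local Euler characteristic formula,
\[
\dim L_{v_0}=h_{v_0}+(n^2-1)-(n-1)=h_{v_0}+2N .
\]
We impose no deformation condition at $v_0$. The subspace $L_{v_0}$ will be used only to define Selmer groups.

\subsection{The other local conditions}
At the remaining places we specify formally smooth local deformation conditions $\mc D_v$, with tangent spaces $L_v\subset H^1(\gal v,\mf g)$. Each will contain $r_0\bmod\ell^M$.

\subsubsection*{Places $v\mid15$}
We allow all lifts, so $L_v=H^1(\gal v,\mf g)$. Since $\ell\nmid v(j_E)$, inertia acts on $E[\ell]$ through a non-trivial group of transvections. Hence $\mf g^{I_v}=\bigoplus_{i=1}^{n-1}\Fl(i)$.

Our condition on $q_v$ gives $H^0(\gal v,\mf g(1))=0$, and so $H^2(\gal v,\mf g)=0$. Therefore $\mc D_v$ is formally smooth and $\dim L_v=h_v$.

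\subsubsection*{Places $v\mid\ell$ other than $v_0$}
Let $\langle\eps\rangle$ be the projection of $\eps$ to $1+\ell\Zl$. We require a lift to preserve a flag lifting the residual one, with $I_v$ acting on the $j$th graded piece by $\eps^{n-j}\langle\eps\rangle^{a_{v,j}}$. The exponents $a_{v,j}$ lie in $\ell^M\Zl$ and sum to zero, so $r_0\bmod\ell^M$ qualifies.

The characters $\bar\omega_j$ are distinct, so the flag is unique and this is a local deformation condition \cite[\S2.4.2]{CHT}. It is formally smooth, because the unramified parts of the graded characters can be lifted and $H^2(\gal v,\mf n)=0$.

By \eqref{vanish}, $H^1(\gal v,\mf b)$ injects into $H^1(\gal v,\mf g)$, and there is an exact sequence
\[
0\to H^0(\gal v,\mf g)\to\mf b/\mf n\to H^1(\gal v,\mf n)\to L_v\to H^1_{ur}(\gal v,\mf b/\mf n)\to0 .
\]
Also $\dim H^1(\gal v,\mf n)=N$. Hence $\dim L_v=h_v+N$.

Let $r$ be a $\Zl$-point of $\mc D_v$. It has the weights required in Theorem \ref{precise}. Its twist by $\langle\eps\rangle^{b_v/n}$ is triangular. On an open subgroup of inertia, the graded characters of this twist are
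\[
\eps^{n-1+b_v},\ \eps^{n-2},\ \dots,\ \eps,\ 1 .
\]
The twist is thus potentially ordinary, and so de Rham \cite{PR}. Hence the projectivization of $r$ is de Rham.

\subsubsection*{Auxiliary places}
Let $w\nmid15\ell$ be a place with an arithmetic Frobenius $\sigma$ that acts on $E[\ell^M]$ as $\diag(2,1)$. Then
\[
q_w\equiv2,\qquad r_0(\sigma)\equiv\diag(2^{n-1},\dots,2,1)\pmod{\ell^M}.
\]
The eigenvalues of $\bar r(\sigma)$ are distinct, so $h_w=n-1$. Any lift can be conjugated, by a matrix reducing to $1$, so that $\sigma$ maps to a diagonal matrix $\diag(t_1,\dots,t_n)$.

Let $\mc D_w$ consist of the lifts for which, after this conjugation, $t_1=q_wt_2$ and a generator of tame inertia maps to a matrix of the form $1+yE_{12}$. The tame relation holds for every $y$ in the maximal ideal, so $\mc D_w$ is formally smooth. It contains $r_0\bmod\ell^M$, with $y=0$.

Let $\mf t\subset\mf g$ be the diagonal subalgebra. The tangent space of $\mc D_w$ is
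\[
L_w=L_w^0\oplus H^1(\gal w,\Fl E_{12}),\qquad L_w^0=H^1_{ur}(\gal w,\mf t\cap\ker\alpha).
\]
Here $\Fl E_{12}\cong\Fl(1)$ and $q_w\not\equiv1\pmod\ell$. So the second summand is a line, and $\dim L_w=n-1=h_w$.

\subsection{Killing the dual Selmer group}
Let $T$ consist of the places dividing $15\ell\infty$, together with finitely many auxiliary places. Let $\Sel_T\subset H^1(\gal{F,T},\mf g)$ be the Selmer group defined by the $L_v$. Let $\Sel_T^\perp\subset H^1(\gal{F,T},\mf g(1))$ be the one defined by their annihilators.

We have $h_v=n^2-1$ at a complex place. At a real place, the eigenvalues of complex conjugation on $\bar r$ alternate in sign, so $h_v\le(n^2-1)/2$. Neither $\mf g$ nor $\mf g(1)$ has global invariants. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} therefore gives
\begin{equation}\label{wiles}
\begin{aligned}
\dim\Sel_T-\dim\Sel_T^\perp&=\sum_{v\in T,\ v\nmid\infty}(\dim L_v-h_v)-\sum_{v\mid\infty}h_v\\
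&\ge(d+1)N-\frac{d(n^2-1)}2=\frac{(n-1)(n-d)}2\ge0 .
\end{aligned}
\end{equation}
This is where the hypothesis $n\ge d$ is used. The extra $N$ dimensions at $v_0$ pay for all the archimedean places.

\begin{lemma}\label{kill}
The auxiliary places can be chosen so that $\Sel_T^\perp=0$.
\end{lemma}

\begin{proof}
Suppose that a cocycle $\psi$ represents a non-zero class in $\Sel_T^\perp$. By \eqref{wiles}, some cocycle $\phi$ represents a non-zero class in $\Sel_T$. We will add one place to $T$ so as to shrink $\Sel_T^\perp$. The lemma then follows by induction.

Let $F_M=F(E[\ell^M])$. By Lemma \ref{group}(2), the restrictions of $\phi$ and $\psi$ to $\gal{F_M}$ are non-zero equivariant homomorphisms. By Lemma \ref{group}(1), the image of $(\phi,\psi)$ on $\gal{F_M}$ is the product of the two separate images. These contain some $\mf g_i$ and some $\mf g_j(1)$ respectively. By Lemma \ref{group}(3), the map
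\[
(\alpha\circ\phi,\ \beta\circ\psi)\colon\gal{F_M}\longrightarrow\Fl^2
\]
is surjective.

Start with any element of $\gal F$ that acts on $E[\ell^M]$ as $\diag(2,1)$. Multiplying it on the left by a suitable element of $\gal{F_M}$, we obtain $\sigma$ with the same action and with
\[
\alpha(\phi(\sigma))\ne0,\qquad\beta(\psi(\sigma))\ne0 .
\]
By Chebotarev's theorem, we may take $\sigma$ to be a Frobenius at a place $w\notin T$.

First replace the unramified condition at $w$ by its hyperplane $L_w^0$. This excludes $\phi$, so the dimension of the Selmer group drops by one. By the Greenberg--Wiles formula, the dimension of the dual Selmer group is unchanged. The dual group can only have grown, so it is still $\Sel_T^\perp$.

Now enlarge $L_w^0$ to $L_w$. We find
\[
\Sel^\perp_{T\cup\{w\}}=\{\psi'\in\Sel_T^\perp:\ \psi'|_{\gal w}\in L_w^\perp\}.
\]
The line $H^1(\gal w,\Fl E_{12})\subset L_w$ pairs perfectly with $H^1(\gal w,\Fl E_{21}(1))=H^1(\gal w,\Fl)$. The component of $\psi$ in the latter line is non-zero, because $\beta(\psi(\sigma))\ne0$. So $\psi$ does not lie in $\Sel^\perp_{T\cup\{w\}}$.
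\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{precise}]
Fix $T$ as in Lemma \ref{kill}. The Poitou--Tate sequence shows that
\begin{equation}\label{PT}
H^2(\gal{F,T},\mf g)\hookrightarrow\bigoplus_{v\in T}H^2(\gal v,\mf g),\qquad
H^1(\gal{F,T},\mf g)\twoheadrightarrow\bigoplus_{v\in T}H^1(\gal v,\mf g)/L_v .
\end{equation}
Let $R$ represent the lifts of $\bar r$ to representations of $\gal{F,T}$ that lie in $\mc D_v$ at every finite $v\in T$ other than $v_0$.

The ring $R$ is formally smooth over $\Zl$. Indeed, the obstruction to lifting through a small extension vanishes locally, hence globally by \eqref{PT}. The surjection in \eqref{PT} then lets us adjust a global lift to satisfy all the conditions $\mc D_v$.

The same surjection shows that $\bar\Lambda$ maps the reduced tangent space of $R$ onto $\Fl^{n-1}$. View the local coordinates $x_i$ as elements of $R$. Then the components of $t=\Lambda(x)$ are part of a system of coordinates, say $R=\Zl[[t,y]]$.

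By construction, $r_0\bmod\ell^M$ is a $\Z/\ell^M$-point of $R$, and $t=0$ there. Lift its $y$-coordinates to a tuple $y_0$ of elements of $\ell\Zl$. For $t\in\ell^M\Zl^{n-1}$, let $r^{(t)}$ be the $\Zl$-point $(t,y_0)$, and let $x(t)$ be the coordinates of its restriction to $\gal{v_0}$.

We have $r^{(t)}\equiv r_0\pmod{\ell^M}$, and $x(t)$ is given by power series with coefficients in $\Zl$. Hence
\[
x(t)\in\ell^M\Zl^g,\qquad\|x(t)-x(t')\|\le\|t-t'\|,\qquad\Lambda(x(t))=t .
\]
It follows that
\[
C^{-1}k(x(t))=t+\kappa(x(t)).
\]
By \eqref{lip}, the map $t\mapsto\kappa(x(t))$ is a contraction of $\ell^M\Zl^{n-1}$ into itself. So the right-hand side takes every value in $\ell^M\Zl^{n-1}$. By \eqref{nu}, there is a $t$ with
\[
k(x(t))=(a_{v_0,2},\dots,a_{v_0,n}).
\]
The first coordinates agree as well, since both $n$-tuples sum to zero.

Put $r=r^{(t)}$. It is unramified outside $T$, and absolutely irreducible because $\bar r$ is. Its weights at $v_0$ are distinct, so its Sen operator there is semisimple. They differ by integers, so the projectivization of $r$ is Hodge--Tate at $v_0$. At the other places above $\ell$, the required properties follow from the conditions $\mc D_v$.
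\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Since $\ell$ splits completely, we may identify $\Sigma_F$ with the set of places above $\ell$. The projectivization $\rho$ of $r$ has Hodge--Tate cocharacter $(n-1+b_v,n-2,\dots,0)$ at $v$. Hence $\theta_\rho(v)=-(N+b_v)/n$. As $\ell\nmid n$, the integers $b_v$ can be chosen in arbitrary residue classes modulo $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{HTfields}]
Every function on $\Sigma_\Q$ is constant. For $F$ imaginary quadratic, every function on $\Sigma_F$ is symmetric. In both cases Theorem \ref{criterion}(1) gives a lift.

For any other $F$, take $n\ge\max(3,[F:\Q])$. Let $\theta$ equal $1/n$ at one embedding and $0$ at all the others. This function is not symmetric:
\begin{itemize}
\item if $F\ne F_{cm}$, it does not factor through $\Sigma_{F_{cm}}$;
\item if $F$ is totally real, $\theta(\tau)+\theta(c\tau)$ takes the values $2/n$ and $0$;
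\item if $F$ is CM of degree at least $4$, $\theta(\tau)+\theta(c\tau)$ takes the values $1/n$ and $0$.
\end{itemize}
Now apply Theorem \ref{free} and Theorem \ref{criterion}(2).
\end{proof}

\subsection{Coda}
Suppose $n\ge3$, and take all the $b_v$ equal to the same positive multiple of $n\ell^\nu$. Then $r$ itself is Hodge--Tate. At every embedding, the gaps between its consecutive weights are $1+b_v,1,\dots,1$, whereas Hodge symmetry would reverse this sequence on passing from $\tau$ to $c\tau$. So over every number field, the symmetry predicted in \cite[Conjecture 3.2.5]{Pat} fails once ``de Rham'' is weakened to ``Hodge--Tate'' at one place. The conjecture itself remains open.

On the motivic side, Theorem \ref{range} suggests replacing ``$F$ is imaginary'' in \cite[Conjecture 4.3.1]{Pat} by ``$F_{cm}$ is imaginary or $\Q$''. Over the remaining fields, one should ask that $\theta_\rho$ be constant. Theorems \ref{criterion} and \ref{range} show that this condition is necessary, and that under it the $\ell$-adic realization always has a geometric lift. Whether such a lift can always be chosen motivic is not decided here.

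\begin{thebibliography}{DMOS}

\bibitem[BC]{BC} L. Berger and P. Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque \textbf{319} (2008).

\bibitem[CM]{CM} F. Calegari and B. Mazur, \emph{Nearly ordinary Galois deformations over arbitrary number fields}, J. Inst. Math. Jussieu \textbf{8} (2009).

\bibitem[Che]{Che} C. Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan \textbf{3} (1951).

\bibitem[CHT]{CHT} L. Clozel, M. Harris and R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008).

\bibitem[Con]{Con} B. Conrad, \emph{Lifting global representations with local properties}, preprint (2011).

\bibitem[DMOS]{DMOS} P. Deligne, J. Milne, A. Ogus and K.-y. Shih, \emph{Hodge cycles, motives, and Shimura varieties}, Lecture Notes in Math. \textbf{900}, Springer, 1982.

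\bibitem[FKP]{FKP} N. Fakhruddin, C. Khare and S. Patrikis, \emph{Lifting irreducible Galois representations}, arXiv:1810.05803.

\bibitem[KLR]{KLR} C. Khare, M. Larsen and R. Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. \textbf{127} (2005).

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Pat]{Pat} S. Patrikis, \emph{Variations on a theorem of Tate}, Mem. Amer. Math. Soc. \textbf{258} (2019). Our references are to arXiv:1207.6724.

\bibitem[Pat15]{Pat15} S. Patrikis, \emph{On the sign of regular algebraic polarizable automorphic representations}, Math. Ann. \textbf{362} (2015).

\bibitem[Pat16a]{Pat16a} S. Patrikis, \emph{Deformations of Galois representations and exceptional monodromy}, Invent. Math. \textbf{205} (2016).

\bibitem[Pat16b]{Pat16b} S. Patrikis, \emph{Generalized Kuga--Satake theory and rigid local systems, II: rigid Hecke eigensheaves}, Algebra Number Theory \textbf{10} (2016); arXiv:1407.1941.

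\bibitem[Pat17]{Pat17} S. Patrikis, \emph{Generalized Kuga--Satake theory and good reduction properties of Galois representations}, Algebra Number Theory \textbf{11} (2017).

\bibitem[PR]{PR} B. Perrin-Riou, \emph{Repr\'esentations $p$-adiques ordinaires}, Ast\'erisque \textbf{223} (1994).

\bibitem[Ram]{Ram} R. Ramakrishna, \emph{Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur}, Ann. of Math. \textbf{156} (2002).

\bibitem[Sen]{Sen} S. Sen, \emph{The analytic variation of $p$-adic Hodge structure}, Ann. of Math. \textbf{127} (1988).

\bibitem[Se68]{Se68} J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Se72]{Se72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972).

\bibitem[Se81]{Se81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981).

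\bibitem[Tay]{Tay} R. Taylor, \emph{On icosahedral Artin representations, II}, Amer. J. Math. \textbf{125} (2003).

\bibitem[Weil]{Weil} A. Weil, \emph{On a certain type of characters of the id\`ele-class group of an algebraic number-field}, Proceedings of the international symposium on algebraic number theory, Tokyo and Nikko, 1955.

\bibitem[Win]{Win} J.-P. Wintenberger, \emph{Rel\`evement selon une isog\'enie de syst\`emes $l$-adiques de repr\'esentations galoisiennes associ\'es aux motifs}, Invent. Math. \textbf{120} (1995).

\end{thebibliography}

\end{document}
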